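# On the Parallel Complexity of Monotone Dynamics in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monotone difference schemes for conservation laws, backward induction in birth–death games, and comparator circuits on adjacent wires are instances of one process. Numbers on a line are updated repeatedly by nearest-neighbor rules that are monotone and commute with adding a constant. We ask whether this process is inherently sequential. Linear and min-plus linear rules can be parallelized by matrix multiplication. For general rules, which arise from non-convex fluxes or from two opposing players, earlier methods give a depth that is a fixed power of the instance size $n$. We prove the following results:

- (a) every sequence of single-site updates with polynomially bounded integer data can be evaluated exactly in space and depth $2^{O(\sqrt{\log n\log\log n})}$, and in depth $O(n^{\varepsilon})$ by circuits of quasi-polynomial size;
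- (b) the same bounds hold, at inverse-polynomial accuracy, for monotone three-point schemes run with half their time step, with no convexity or smoothness assumption; and
- (c) the problem is P-complete with the full time step, and also with exponentially large data.

In particular, the problems in (a) and (b) are not P-hard unless all of P can be solved in subpolynomial space.

## 1 Introduction

**Monotone dynamics on a line.** Many computations maintain an array and repeatedly replace an entry by a function of itself and its two neighbors. Often this function is nondecreasing in each argument and commutes with adding a constant. Bellman operators of Markov decision processes (MDPs), robust MDPs [Iye05, NE05] and zero-sum games have both properties. So do monotone schemes for Hamilton–Jacobi equations [CL84]. Taking prefix sums gives the same form to monotone schemes for scalar conservation laws [CM80] with a small enough time step, and to comparator circuits on adjacent wires.

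**Parallelism in time.** Updates at distant sites can be performed together, but each time layer depends on the previous one. Removing this dependence has been a goal of numerical analysis since [Nie64]. It is especially difficult for nonlinear hyperbolic problems, where shocks form and fine details of the data survive for a long time [GWZ25]. The corresponding question in complexity theory is whether computing the final array is P-complete, or whether it admits algorithms of very small depth and space. We study this question in one spatial dimension.

**Previous computational results.** Finite-horizon MDPs are P-complete in general, and deterministic ones are in NC [PT87]. The positive result uses the fact that min-plus linear maps compose by matrix multiplication. The same reason applies to adjacent comparators that all point in one direction; see [Tis07]. It no longer applies when minima are mixed with maxima or with averages.

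For Boolean values, monotone planar circuits are in NC [Gol80, DC89, Yan91, DK95]. These algorithms do not cover integer values, because adding constants couples the different level sets. General comparator circuits [MS92] and general planar circuits [GJ11] can be evaluated in depth about the square root of their size. To our knowledge, no subpolynomial bound on depth or space was known for general monotone rules on a line, even for adjacent comparators of both orientations.

**Our contributions.** First, we evaluate an arbitrary sequence of single-site updates exactly, in subpolynomial space and depth (Theorem 1). Every update may use a different rule. Second, we apply this to three-point schemes, conservation laws with non-convex fluxes, birth–death games and adjacent comparators (Theorem 2). Third, we show that two restrictions in these results, the half time step and the polynomial bound on the data, cannot be dropped without making the problem P-complete (Theorem 3).

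**Technical contributions.** We measure the difference between two solutions by its total variation and by its oscillation, and we give a reduction in each direction.

- A problem with variation $k$ reduces to problems with oscillation $O(k/B)$, at the price of enumerating $O(B\log n)$ bits.
- A problem with oscillation $h$, whatever its variation, reduces to problems with variation $O(h\log n)$.

Both reductions use only polylogarithmically many adaptive rounds. The second is the main new step. It rests on an approximate superposition principle: the initial data can be split, repeatedly and evenly, into parts whose solutions add up to the solution of the whole with an error of variation $O(h\log n)$, independently of the number of time steps.

**Related works.** Iterative time-parallel solvers include parareal [LMT01] and its multigrid relatives. For scalar conservation laws with shocks, [KDFS24] report mesh-independent convergence on many test problems. Our bounds hold in the worst case, but use far more processors. Comparator circuits on arbitrary pairs of wires define the class CC [MS92, CFL14], which our results do not cover.

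Several of our ingredients are classical. Lemma 1 is a local form of the Crandall–Tartar lemma [CT80]. Solving each time window from all coarse initial conditions is Nievergelt's idea [Nie64]. Our backward paths resemble generalized characteristics [Daf77]. The merging intervals that they bound resemble those used for Boolean planar circuits [Gol80, DC89], and we split them by the usual one-third/two-thirds argument for trees [Bre74].

## 2 Preliminaries

**Notation.** The *sites* are $0,\dots,w$. The *edges* are $[w]=\{1,\dots,w\}$, where edge $e$ joins sites $e-1$ and $e$. For sites $a\le b$, we write $(a,b]=\{a+1,\dots,b\}$ for the edges between them. A *state* is a vector $x$ indexed by sites. Its *variation* and *oscillation* are

$$\mathrm{TV}(x)=\sum_{e\in[w]}|x(e)-x(e-1)|,\qquad \mathrm{osc}(x)=\max_j x(j)-\min_j x(j).$$

Both are seminorms, and $\mathrm{osc}(x)\le \mathrm{TV}(x)$.

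**Rules.** A *rule* is a map $g:\mathbb Z^3\to\mathbb Z$ that is nondecreasing in each argument and satisfies

$$g(a+s,b+s,c+s)=g(a,b,c)+s\quad\text{for all } s.$$

A *real rule* is defined in the same way over $\mathbb R$. A rule is *normalized* if $g(0,0,0)=0$.

**Networks and Runs.** A *network* is a sequence of steps $(i_t,g_t)$, $t=1,\dots,T$, where $0<i_t<w$ and $g_t$ is a rule. Step $t$ defines the map $F_t$ that replaces $x(i_t)$ by

$$g_t\big(x(i_t-1),\,x(i_t),\,x(i_t+1)\big)$$

and changes no other entry. The two end sites are never updated. This is no restriction, since a rule may ignore an argument. The *run* from $x_0$ is the sequence $x_t=F_t(x_{t-1})$. A network is *normalized* if all its rules are.

**Tables.** The *truncation* of $g$ at radius $R$ maps $(a,b,c)$ to $g(a^*,b,c^*)$, where $a^*$ is the median of $b-R$, $a$, $b+R$, and $c^*$ is defined likewise. The truncation is again a rule, and it agrees with $g$ when $|a-b|,|c-b|\le R$. It is determined by the *table* of values $g(p,0,q)$ with $|p|,|q|\le R$. A network has *radius* $R$ if its rules are truncations at radius $R$, given by their tables.

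**Three-Point Schemes.** A *scheme* assigns a real rule $g_{t,j}$ to every time $t\in[T]$ and every site $j$. The rules at the end sites ignore their missing neighbor. All sites are updated simultaneously. Writing $y_t(j)=g_{t,j}\big(x_{t-1}(j-1),x_{t-1}(j),x_{t-1}(j+1)\big)$, the *full-step* and *half-step* evolutions are

$$x_t=y_t\qquad\text{and}\qquad x_t=\tfrac12(x_{t-1}+y_t).$$

For a forward Euler discretization, the second is the first with the time step halved. We allow any encoding of schemes in which the inequality $g_{t,j}(a,b,c)\ge q$ can be decided in logarithmic space for rational $a,b,c,q$.

**Problem Statement.** We consider an exact problem and an approximate one.

> **Problem NetEval.** The input is an integer $n$ in unary, a network with $w$, $T$ and radius at most $n$, and a state $x_0$. All table entries and all entries of $x_0$ are integers in $[-n,n]$. Compute the run from $x_0$.

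> **Problem HalfStep.** The input is a scheme, a rational state $x_0$, and integers $A$ and $1/\eta$, where all $|x_0(j)|$ and $|g_{t,j}(0,0,0)|$ are at most $A$. The numbers $w,T,A,1/\eta$ are in unary. Compute every entry of the half-step evolution within additive error $\eta$.

## 3 Overview of Results

We first fix the complexity measures and then state the theorems.

### 3.1 Complexity Definitions

**Depth and Space.** Circuits are Boolean and have bounded fan-in. A family is *uniform* if it can be constructed in space logarithmic in its size bound. Depth corresponds to parallel time, and size to total work. *Space* is the work space of a deterministic Turing machine with read-only input and write-only output. A bound is *subpolynomial* if it is $n^{o(1)}$, and *quasi-polynomial* if it is $2^{(\log n)^{O(1)}}$.

**P-Completeness.** Hardness is with respect to logarithmic-space reductions; see [GHR95].

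### 3.2 Main Results

**Theorem 1.** *There is a constant $c$ such that, for every integer $B$ with $c\log^2 n\le B\le n$, Problem NetEval has uniform circuits of size $2^{O(B\log^2 n)}$ and depth*

$$B\cdot(\log n)^{O(\log n/\log B)}.$$

*It also has a deterministic algorithm whose space satisfies the same bound as this depth. In particular:*

1. *NetEval can be solved in space, and in depth, $2^{O(\sqrt{\log n\log\log n})}$.*
2. *For every fixed $\varepsilon>0$, it has uniform circuits of depth $O(n^\varepsilon)$ and quasi-polynomial size.*

In the next theorem, $n$ is the input length. As in HalfStep, the dimensions, the inverse accuracy and a bound on the magnitude of the data are given in unary.

**Theorem 2.** *Items 1 and 2 of Theorem 1 also hold for the following tasks.*

1. *Solving Problem HalfStep.*
2. *Approximating the conservative scheme*
$$u_t(j)=u_{t-1}(j)-f_{t,j}\big(u_{t-1}(j),u_{t-1}(j+1)\big)+f_{t,j-1}\big(u_{t-1}(j-1),u_{t-1}(j)\big),\qquad j\in[w].$$
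*Each numerical flux $f=f_{t,j}$ is nondecreasing in its first argument, nonincreasing in its second, and satisfies*
$$f(p+s,q-s)-f(p,q)\le s/2\qquad\text{for all } s\ge0. \tag{1}$$
*The boundary fluxes ignore their missing argument, and $f(p,q)$ can be compared with a rational in logarithmic space.*
3. *Approximating the values of a finite-horizon birth–death game,*
$$v_t(j)=\min_\alpha\max_\beta\big[r+p^-v_{t-1}(j-1)+p^+v_{t-1}(j+1)+(1-p^--p^+)\,v_{t-1}(j)\big].$$
*The rational cost $r$ and probabilities $p^\pm$ are listed for each $(t,j,\alpha,\beta)$, no move leaves the line, and $p^-+p^+\le 1/2$.*
4. *Evaluating exactly a Boolean comparator circuit in which every gate joins two adjacent wires, in either orientation.*

**Theorem 3.** *The following problems are P-complete.*

1. *Computing a final entry of a full-step evolution, where the initial entries are $0$ or $1$ and every rule is the minimum or maximum of some of its arguments.*
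2. *Deciding whether two given sites end with equal values in a network started from the zero state, where every rule is $\max(a,c)$ or $\min(a,c)+p$, with the integer $p$ written in binary.*

| Rules | Complexity | Reference |
|---|---|---|
| Linear or min-plus linear | NC | matrix products, cf. [PT87] |
| Boolean AND/OR, planar | NC | [Gol80, Yan91, DK95] |
| $T$ comparators | depth $\tilde O(\sqrt T)$ | [MS92] |
| **Arbitrary, single-site, unary data** | **depth and space $n^{o(1)}$** | **Theorem 1** |
| **Arbitrary, half-step** | **depth and space $n^{o(1)}$** | **Theorem 2** |
| **Full-step, or binary data** | **P-complete** | **Theorem 3** |

*Table 1: Bounds for evaluating monotone dynamics. Rows in bold are proved here.*

**Significance.** Suppose that computing a bit of the output of NetEval were P-hard. Theorem 1 would then place all of P in space $2^{O(\sqrt{\log n\log\log n})}$. The same holds for each task in Theorem 2. This answers the P-completeness question negatively, unless that collapse occurs. The upper bounds themselves are unconditional. They allow shocks, non-convex fluxes, and coefficients that change at every grid point. Item 3 of Theorem 2 includes birth–death MDPs, and robust MDPs whose uncertainty set for each state and action is a polygon given by its vertices. Theorem 3 follows easily from known hardness results, and it shows that monotonicity in one dimension is not sufficient by itself.

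## 4 Overview of Theorem 1: Evaluating Networks in Subpolynomial Space

We outline the proof in four steps. The details are in Appendix A.

**Correction and Repair.** The difference of two runs is a run of a normalized network. Hence a known run can be corrected to a nearby initial state by solving a problem with small data. We write $\mathsf{Var}(k)$ for this problem when the data have variation at most $k$, and $\mathsf{Osc}(h)$ when they have oscillation at most $h$. Doubling time windows shows that a sequence within variation $\rho$ of a run can be repaired to that run with $O(\log n)$ rounds of calls to $\mathsf{Var}(2\rho)$.

**From Variation to Oscillation.** A state of variation $k$ is uniformly within about $k/B$ of a staircase with at most $B$ jumps. For every dyadic time window, we tabulate the exact run from every such staircase. To join two windows, we round the last state of the first, look up the run in the second, and correct the rounding error by a call to $\mathsf{Osc}(O(k/B))$. Every table entry is exact, so errors do not accumulate.

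**From Oscillation to Variation.** The rounding error has small oscillation, but its variation need not have decreased. To split it, we follow a largest input of each update backward in time. The run is monotone along the resulting path, so its total change along the path is at most $h$. Cutting the run along the path introduces an error of variation at most this change. Such paths can divide any set of initial edges into two parts of comparable size. After $O(\log n)$ divisions only single edges remain. We add the runs of the parts back together and repair each sum with calls to $\mathsf{Var}(O(h\log n))$. The algorithm never computes the paths: it tries all divisions and checks the results.

**The Recursion.** Together, the reductions divide $k$ by $\Omega(B/\log n)$ using $O(\log^3 n)$ adaptive rounds. The recursion therefore has $O(\log n/\log B)$ levels. The enumeration contributes only an additive term to the depth at each level.

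## 5 Overview of Theorem 2: Schemes, Games and Comparators

A simultaneous three-point update is not a sequence of single-site updates, because neighbors need each other's old values. For a half step, it suffices to know their average. We store this average at a new site between them, which gives a network with real rules. Rounding to a fine grid preserves both defining properties of a rule, and the rounding errors at most add up. The remaining items follow by taking prefix sums or by rewriting the Bellman equation. The proofs are in Appendix B.

## 6 Overview of Theorem 3: Hardness

With a full step, two neighbors can exchange their values. This is enough to route the wires of an arbitrary monotone circuit. With binary data, the rules $\min(a,c)+p$ and $\max(a,c)$ compute the two machine loads in list scheduling, which is P-complete [HM87]. The reductions are in Appendix C.

## 7 Conclusion and Limitations

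Monotone single-site dynamics on a line, with polynomially bounded data, can be evaluated in subpolynomial space and depth. Three limitations remain. First, we do not prove membership in NC. Our circuits have superpolynomial size and are not practical solvers, and we leave open whether depth $n^\varepsilon$ is possible with polynomial size. Second, the proof needs rules that commute with adding a constant, which excludes obstacles such as optimal stopping. Third, we do not classify time steps strictly between the half step and the full step.

## References

- [Bre74] R. P. Brent. The parallel evaluation of general arithmetic expressions. *J. ACM* 21, 1974.
- [CFL14] S. A. Cook, Y. Filmus, D. T. M. Lê. The complexity of the comparator circuit value problem. *ACM Trans. Comput. Theory* 6, 2014.
- [CL84] M. G. Crandall, P.-L. Lions. Two approximations of solutions of Hamilton–Jacobi equations. *Math. Comp.* 43, 1984.
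- [CM80] M. G. Crandall, A. Majda. Monotone difference approximations for scalar conservation laws. *Math. Comp.* 34, 1980.
- [CT80] M. G. Crandall, L. Tartar. Some relations between nonexpansive and order preserving mappings. *Proc. AMS* 78, 1980.
- [Daf77] C. M. Dafermos. Generalized characteristics and the structure of solutions of hyperbolic conservation laws. *Indiana Univ. Math. J.* 26, 1977.
- [DC89] P. W. Dymond, S. A. Cook. Complexity theory of parallel time and hardware. *Inform. and Comput.* 80, 1989.
- [DK95] A. L. Delcher, S. R. Kosaraju. An NC algorithm for evaluating monotone planar circuits. *SIAM J. Comput.* 24, 1995.
- [GHR95] R. Greenlaw, H. J. Hoover, W. L. Ruzzo. *Limits to Parallel Computation: P-Completeness Theory.* Oxford University Press, 1995.
- [GJ11] A. Gál, J.-T. Jang. The size and depth of layered Boolean circuits. *Inform. Process. Lett.* 111, 2011.
- [Gol77] L. M. Goldschlager. The monotone and planar circuit value problems are log space complete for P. *SIGACT News* 9, 1977.
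- [Gol80] L. M. Goldschlager. A space efficient algorithm for the monotone planar circuit value problem. *Inform. Process. Lett.* 10, 1980.
- [GWZ25] M. J. Gander, S.-L. Wu, T. Zhou. Time parallelization for hyperbolic and parabolic problems. arXiv:2503.13526, 2025.
- [HM87] D. Helmbold, E. W. Mayr. Fast scheduling algorithms on parallel computers. *Advances in Computing Research* 4, 1987.
- [Iye05] G. N. Iyengar. Robust dynamic programming. *Math. Oper. Res.* 30, 2005.
- [KDFS24] O. A. Krzysik, H. De Sterck, R. D. Falgout, J. B. Schroder. Parallel-in-time solution of scalar nonlinear conservation laws. arXiv:2401.04936, 2024.
- [Kuz76] N. N. Kuznetsov. Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. *USSR Comput. Math. Math. Phys.* 16, 1976.
- [LMT01] J.-L. Lions, Y. Maday, G. Turinici. Résolution d'EDP par un schéma en temps « pararéel ». *C. R. Acad. Sci. Paris* 332, 2001.
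- [MS92] E. W. Mayr, A. Subramanian. The complexity of circuit value and network stability. *J. Comput. System Sci.* 44, 1992.
- [NE05] A. Nilim, L. El Ghaoui. Robust control of Markov decision processes with uncertain transition matrices. *Oper. Res.* 53, 2005.
- [Nie64] J. Nievergelt. Parallel methods for integrating ordinary differential equations. *Comm. ACM* 7, 1964.
- [PT87] C. H. Papadimitriou, J. N. Tsitsiklis. The complexity of Markov decision processes. *Math. Oper. Res.* 12, 1987.
- [Tis07] A. Tiskin. Semi-local string comparison: algorithmic techniques and applications. arXiv:0707.3619, 2007.
- [Yan91] H. Yang. An NC algorithm for the general planar monotone circuit value problem. *IEEE SPDP*, 1991.

## A Proof of Theorem 1: Evaluating Networks in Subpolynomial Space

Lemmas 1–4 establish contraction, correction and repair. Lemmas 5 and 6 reduce bounded variation to bounded oscillation. Lemmas 7–9 give the reduction in the other direction. We then solve the resulting recursion.

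The parameter $n$ is that of the original instance throughout. Adding identity steps, we assume that $T$ is a power of two, so $T\le 2n$. A *window* $[r,s]$ consists of steps $r+1,\dots,s$. It is *dyadic* if $s-r$ is a power of two that divides $r$. Put $\ell=\lceil\log_{3/2}n\rceil$.

We use two auxiliary promise problems. In each, the input is a normalized network and an integer state $x$ with $x(0)=0$, and the output is the run from $x$.

- In $\mathsf{Var}(k)$, the radius is $k$ and $\mathrm{TV}(x)\le k$.
- In $\mathsf{Osc}(h)$, the radius is $h$ and $\mathrm{osc}(x)\le h$.

Our reductions proceed in *rounds*. A round produces an array of *records*, each with $n^{O(1)}$ bits and indexed by a *key*. Each record is computed from its key, the input, and polynomially many records of earlier rounds. This computation consists of logarithmic-space operations, at most one look-up with a data-dependent key, and at most one subroutine call.

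All values of $k$ and $h$ will be at most $4n^2$. When the promises hold, every integer therefore fits in a word of $O(\log n)$ bits. When a promise fails, we discard overflowing bits, and the procedure returns an arbitrary array of words within the same resource bounds.

### A.1 Contraction and Correction

The first lemma holds for both integer and real rules.

**Lemma 1.** *For every step map $F$ and all states $x,y$,*

$$\|F(x)-F(y)\|_\infty\le\|x-y\|_\infty,\qquad \mathrm{TV}(F(x)-F(y))\le\mathrm{TV}(x-y).$$

*In a normalized network, every updated value lies between the least and greatest of its three inputs. Consequently, a run of such a network stays within the range of its initial state, and its variation does not increase.*

*Proof.* Let $i$ be the updated site, and let $a,b,c$ be the values of $x-y$ at $i-1,i,i+1$. On these sites,

$$y+\min(a,b,c)\le x\le y+\max(a,b,c).$$

Applying the rule shows that $b'=(F(x)-F(y))(i)$ lies in the convex hull of $a,b,c$. This proves the first inequality.

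The function $\psi(z)=|a-z|+|z-c|$ is convex, and $\psi(a)=\psi(c)=|a-c|\le\psi(b)$. Hence $\psi(b')\le\psi(b)$. No other term of the variation changes, which proves the second inequality.

For a normalized network, take $y=0$ and use $F(0)=0$. ∎

It follows that local errors at most add up.

**Lemma 2.** *Let $y_0,\dots,y_T$ be any states, and let $z$ be the run from $y_0$. For every $t$,*

$$\mathrm{TV}(z_t-y_t)\le\sum_{s=1}^{t}\mathrm{TV}\big(F_s(y_{s-1})-y_s\big).$$

*Proof.* By the triangle inequality and Lemma 1,

$$\mathrm{TV}(z_t-y_t)\le \mathrm{TV}(z_{t-1}-y_{t-1})+\mathrm{TV}(F_t(y_{t-1})-y_t).$$

The claim follows by induction. ∎

Next, we change the initial state of a known run.

**Lemma 3 (Correction).** *Suppose that we are given a run $U$ on a window $[r,s]$ and a state $z$ with $z(0)=U_r(0)$. Let $d=z-U_r$. The run from $z$ on this window can be computed in logarithmic space with one call to $\mathsf{Var}(k)$ if $\mathrm{TV}(d)\le k$, or with one call to $\mathsf{Osc}(h)$ if $\mathrm{osc}(d)\le h$.*

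*Proof.* For $r<t\le s$, let $\mathbf u_t\in\mathbb Z^3$ be the three entries of $U_{t-1}$ read by step $t$. Define

$$g'_t(\mathbf a)=g_t(\mathbf u_t+\mathbf a)-g_t(\mathbf u_t).$$

This is a normalized rule, and its step map is $F'_t(x)=F_t(U_{t-1}+x)-U_t$. If $(d_t)$ is the run of the new network from $d$, then $(U_t+d_t)$ is the original run from $z$.

By Lemma 1, $\mathrm{osc}(d_t)\le\mathrm{osc}(d)$ for all $t$. Truncating the new rules at radius $k$, respectively $h$, therefore does not change $(d_t)$. Each entry of the new tables requires two evaluations of $g_t$. ∎

### A.2 Repairing an Approximate Run

**Lemma 4 (Repair).** *Suppose that we are given states $y_0,\dots,y_T$ that agree at site $0$. Let $z$ be the run from $y_0$, and assume that $\mathrm{TV}(z_t-y_t)\le\rho$ for all $t$. Then $z$ can be computed in $O(\log n)$ rounds of calls to $\mathsf{Var}(2\rho)$, with keys of $O(\log n)$ bits.*

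*Proof.* For every dyadic window $[r,s]$, in order of increasing length, we compute the run $Y^{r,s}$ that starts from $y_r$. Windows of length one are evaluated directly.

For a longer window with midpoint $m$, the first half of $Y^{r,s}$ is $Y^{r,m}$. Let $q$ be its last state. By Lemma 1,

$$\mathrm{TV}(q-y_m)\le\mathrm{TV}(q-z_m)+\mathrm{TV}(z_m-y_m)\le\mathrm{TV}(y_r-z_r)+\rho\le2\rho.$$

Also $q(0)=y_m(0)$, since site $0$ is never updated. Lemma 3, applied to $Y^{m,s}$ and $q$, gives the second half. Finally, $Y^{0,T}=z$. ∎

### A.3 From Variation to Oscillation

Fix $k\ge1$ and put $\delta=\lceil k/B\rceil$. A *staircase* is a state $y$ with $y(0)=0$, all entries in $\delta\mathbb Z$, and $\mathrm{TV}(y)\le k$.

The increments of a staircase are sums of at most $B$ jumps in total, each of size $\pm\delta$. Listing their positions and signs in order gives a key of $O(B\log n)$ bits.

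**Lemma 5.** *Given an integer state $x$ with $x(0)=0$ and $\mathrm{TV}(x)\le k$, one can compute in logarithmic space a staircase $\langle x\rangle$ with $\|x-\langle x\rangle\|_\infty<\delta$.*

*Proof.* Extend $x$ to the real interval $[0,w]$ by linear interpolation. Let $\theta_j$ be the largest $\theta\le j$ with $x(\theta)\in\delta\mathbb Z$. It exists because $x(0)=0$. Set $\langle x\rangle(j)=x(\theta_j)$.

The function $x$ meets no multiple of $\delta$ at any real $\theta$ with $\theta_j<\theta\le j$. Hence $|x(j)-x(\theta_j)|<\delta$. Since $\theta_0\le\dots\le\theta_w$, we also have $\mathrm{TV}(\langle x\rangle)\le\mathrm{TV}(x)\le k$.

To compute the entry at $j\ge1$, find the last edge $e\le j$ for which the closed interval between $x(e-1)$ and $x(e)$ contains a multiple of $\delta$. Among the multiples in that interval, take the one nearest to $x(e)$. ∎

> **Algorithm 1: Solving $\mathsf{Var}(k)$ with calls to $\mathsf{Osc}(2\delta)$**
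>
> 1. For every window $I$ of length one and every staircase $y$, compute the run $Z^{I,y}$ from $y$ on $I$.
> 2. For each length $2,4,\dots,T$, do the following in parallel for all dyadic windows $I$ of that length, with halves $I_1,I_2$, and all staircases $y$:
>    - Let $z$ be the last state of $Z^{I_1,y}$.
>    - Look up $Z^{I_2,\langle z\rangle}$ and correct it to start from $z$.
>    - Append the result to $Z^{I_1,y}$ to obtain $Z^{I,y}$.
> 3. For the input state $x$, correct $Z^{[0,T],\langle x\rangle}$ to start from $x$, and return the result.

**Lemma 6.** *Algorithm 1 solves $\mathsf{Var}(k)$ in $O(\log n)$ rounds of calls to $\mathsf{Osc}(2\lceil k/B\rceil)$, with keys of $O(B\log n)$ bits. If $k\le B$, no calls are needed.*

*Proof.* We show by induction on the window length that each $Z^{I,y}$ is the run from $y$. In Step 2, we have $z(0)=0$, and Lemma 1 gives $\mathrm{TV}(z)\le\mathrm{TV}(y)\le k$. By Lemma 5, $\langle z\rangle$ is a staircase and $\mathrm{osc}(z-\langle z\rangle)\le2\delta$. Thus Lemma 3 applies. It applies to Step 3 for the same reason.

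If $k\le B$, then $\delta=1$. Rounding changes no state, so all corrections can be omitted. ∎

### A.4 Cones and Approximate Superposition

Fix an instance of $\mathsf{Osc}(h)$ and its run $x_0,\dots,x_T$. By Lemma 1, all entries of this run lie in one interval of length $h$.

For a state $x$ and an edge set $S$, let $x|_S$ be the state that is $0$ at site $0$, has the same increments as $x$ on $S$, and has zero increments elsewhere:

$$x|_S(j)=\sum_{e\in S,\ e\le j}\big(x(e)-x(e-1)\big).$$

Let $Z^S$ be the run from $x_0|_S$. Our goal is to compute $Z^{[w]}$.

**Backward paths.** For each step $t$, define a map $\pi_t$ on sites. It fixes every site other than $i_t$. It sends $i_t$ to the leftmost maximizer of $x_{t-1}$ on $\{i_t-1,i_t,i_t+1\}$. The map $\pi_t$ is nondecreasing, and Lemma 1 gives

$$x_t(j)\le x_{t-1}(\pi_t(j))\qquad\text{for every site } j.$$

The *backward path* from site $j$ at time $t$ is defined by $j_t=j$ and $j_{s-1}=\pi_s(j_s)$. Its *drop* at step $s\le t$ is $x_{s-1}(j_{s-1})-x_s(j_s)$. The drops are nonnegative and telescope, so

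$$\sum_{s=1}^{t}\big(x_{s-1}(j_{s-1})-x_s(j_s)\big)\le h. \tag{2}$$

The sets $(\pi_t(e-1),\pi_t(e)]$, for $e\in[w]$, are disjoint and cover $[w]$. Each has at most two elements. Define the *pull-back* of an edge set $S$ by

$$\pi_t^*(S)=\bigcup_{e\in S}\big(\pi_t(e-1),\pi_t(e)\big].$$

It commutes with unions, intersections and complements, and it maps $(a,b]$ to $(\pi_t(a),\pi_t(b)]$.

**Definition 1.** A *cone* is a sequence of edge sets $K=(K_0,\dots,K_T)$ of one of two kinds.

- A cone with *apex* $(t,e)$ has $K_t=\{e\}$, $K_{s-1}=\pi_s^*(K_s)$ for $1\le s\le t$, and $K_s=\emptyset$ for $s>t$.
- A *terminal cone* has $K_T=(0,j]$ for some site $j$, and $K_{s-1}=\pi_s^*(K_s)$ for all $s$.

Up to its apex time, or up to time $T$ if it is terminal, a cone consists of the edges between two backward paths. We call these its *boundary paths*. In particular, $K_0$ is an interval.

A *region of order $r$* is a sequence $E=(E_0,\dots,E_T)$ obtained by applying one fixed Boolean expression, at every time, to $r$ cones.

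The next lemma says that the part of the run inside a region evolves almost independently of the rest.

**Lemma 7.** *For every region $E$ of order $r$ and every time $t$,*

$$\mathrm{TV}\big(Z^{E_0}_t-x_t|_{E_t}\big)\le3rh.$$

*Proof.* By Lemma 2, it suffices to show that

$$\sum_{t=1}^T\mathrm{TV}\big(F_t(x_{t-1}|_{E_{t-1}})-x_t|_{E_t}\big)\le 3rh.$$

Put $E'_{t-1}=\pi_t^*(E_t)$. By Lemma 1 and the triangle inequality, the $t$-th summand is at most $\lambda_t+\mu_t$, where

$$\lambda_t=\mathrm{TV}\big(x_{t-1}|_{E_{t-1}}-x_{t-1}|_{E'_{t-1}}\big),\qquad 
\mu_t=\mathrm{TV}\big(F_t(x_{t-1}|_{E'_{t-1}})-x_t|_{E_t}\big).$$

*Step 1: the sum of the $\lambda_t$.* A cone satisfies $K_{t-1}=\pi_t^*(K_t)$ unless its apex is at time $t-1$. In that case the two sets differ only in the apex edge. Since pull-back commutes with Boolean operations, $E_{t-1}$ and $E'_{t-1}$ can differ only in apex edges at time $t-1$. There are at most $r$ apexes in total, and every increment of the run has absolute value at most $h$. Hence $\sum_t\lambda_t\le rh$.

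*Step 2: a formula for $\mu_t$.* Write $i=i_t$. Let $(a,b,c)$ be the entries of $x_{t-1}$ at $i-1,i,i+1$, and put

$$v=g_t(a,b,c),\qquad M=\max(a,b,c).$$

The sets $E'_{t-1}$ and $E_t$ agree outside $\{i,i+1\}$, and step $t$ changes no increment outside these two edges. So only edges $i$ and $i+1$ contribute to $\mu_t$. It suffices to compare the entries at $i-1,i,i+1$, up to adding a constant to each triple. There are four cases.

- *Both edges are in $E_t$.* Then both are in $E'_{t-1}$, and the two triples to be compared are both $(a,v,c)$. Thus $\mu_t=0$.

- *Neither edge is in $E_t$.* Then neither is in $E'_{t-1}$. A normalized rule fixes constant triples, so both triples are constant. Thus $\mu_t=0$.

- *Only edge $i+1$ is in $E_t$.* Then $E'_{t-1}\cap\{i,i+1\}=(\pi_t(i),i+1]$. According as $\pi_t(i)$ is $i-1$, $i$ or $i+1$, the triple of $x_{t-1}|_{E'_{t-1}}$ is $(a,b,c)$, $(b,b,c)$ or $(c,c,c)$. Since $\pi_t(i)$ is a maximizer, this triple always has the form $(M,b^*,c)$ with $b\le b^*\le M$. Monotonicity gives
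$$v\le v^*:=g_t(M,b^*,c)\le M.$$
After the step, the triple is $(M,v^*,c)$. The triple of $x_t|_{E_t}$ is $(v,v,c)$. Their difference $(M-v,\ v^*-v,\ 0)$ is nonincreasing, so $\mu_t=M-v$.

- *Only edge $i$ is in $E_t$.* Now $E'_{t-1}\cap\{i,i+1\}=(i-1,\pi_t(i)]$. Symmetrically, the triple before the step is $(a,b^*,M)$ with $b\le b^*\le M$. After the step it is $(a,v^*,M)$ with $v\le v^*\le M$. Comparing with $(a,v,v)$ again gives $\mu_t=M-v$.

*Step 3: the sum of the $\mu_t$.* In the last two cases, some cone among the $r$ contains exactly one of the edges $i,i+1$ at time $t$. One of its boundary paths is therefore at site $i$ at time $t$. The drop of that path at step $t$ is $M-v=\mu_t$. There are at most $2r$ boundary paths, so (2) gives $\sum_t\mu_t\le2rh$. ∎

We now show that a single cone splits any set of initial edges evenly.

**Lemma 8.** *For every $S\subseteq[w]$ with $|S|\ge2$, there is a cone $K$ with*

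$$|S|/3\le|S\cap K_0|\le2|S|/3.$$

*Proof.* Let $m(t,e)=|S\cap K_0|$ for the cone $K$ with apex $(t,e)$. Then $m(0,e)\le1$, and $\sum_e m(t,e)=|S|$ for every $t$. For $t\ge1$,

$$m(t,e)=\sum_{e'\in\pi_t^*(\{e\})}m(t-1,e'),$$

and this sum has at most two terms.

Suppose that $m(t,e)\ge|S|/3$ for some pair, and choose one with $t$ minimal. If $t=0$, then $m(t,e)=1\le2|S|/3$. If $t>0$, each term of the sum is less than $|S|/3$, so $m(t,e)<2|S|/3$. In both cases the cone with apex $(t,e)$ works.

Otherwise, $m(T,e)<|S|/3$ for every $e$. Take the least $j$ with $\sum_{e\le j}m(T,e)\ge|S|/3$. This sum is less than $2|S|/3$, so the terminal cone with $K_T=(0,j]$ works. ∎

### A.5 From Oscillation to Variation

An *address of depth $d$* is a sequence of $d$ edge sets, each an interval or the complement of an interval. Its *set* is their intersection. The empty address has set $[w]$. An address of depth at most $\ell$ is encoded by $O(\log^2n)$ bits.

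> **Algorithm 2: Solving $\mathsf{Osc}(h)$ with calls to $\mathsf{Var}(18\ell h)$**
>
> For $d=\ell,\ell-1,\dots,0$, process all addresses $\omega$ of depth $d$ in parallel. Let $S$ be the set of $\omega$.
>
> 1. If $|S|\le1$, compute $Z^S$ by one call to $\mathsf{Var}(18\ell h)$, and store it at $\omega$.
> 2. If $|S|\ge2$ and $d<\ell$, consider in parallel all intervals $J$ for which runs are stored at both $(\omega,J)$ and $(\omega,[w]\setminus J)$:
>    - Add these two runs, and apply the procedure of Lemma 4 to the sum, with $\rho=9\ell h$.
>    - Test whether the result starts from $x_0|_S$ and satisfies every step of the network.
>
>    If some result passes the test, store it at $\omega$.
>
> Return the run stored at the empty address.

**Lemma 9.** *Algorithm 2 solves $\mathsf{Osc}(h)$ in $O(\log^2n)$ rounds of calls to $\mathsf{Var}(18\ell h)$, with keys of $O(\log^2n)$ bits.*

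*Proof.* Every stored sequence equals $Z^S$, where $S$ is the set of its address. In Step 1, this holds because $\mathrm{TV}(x_0|_S)\le h$, so the call meets its promise. In Step 2, it is guaranteed by the test, even if some calls violate their promises.

It remains to show that something is stored at the empty address. We construct a binary tree in which each node at depth $d$ has a region $E$ of order $d$ and an address of depth $d$ with set $E_0$. The root has the region of all edges and the empty address. A node is a leaf if $|E_0|\le1$. Otherwise, take the cone $K$ given by Lemma 8 for $S=E_0$, and let $J=K_0$. The children have regions $E\cap K$ and $E\setminus K$. Their addresses are obtained by appending $J$ and its complement, respectively.

At depth $d$ we have $|E_0|\le(2/3)^dw$. Thus every internal node has depth less than $\ell$.

We show from the leaves upward that a run is stored at the address of every node. Step 1 handles the leaves. Consider an internal node at depth $d$. At every time $t$,

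$$x_t|_{E_t}=x_t|_{E_t\cap K_t}+x_t|_{E_t\setminus K_t}.$$

Applying Lemma 7 to these three regions gives

$$\mathrm{TV}\big(Z^S_t-Z^{S\cap J}_t-Z^{S\setminus J}_t\big)\le3h\big(d+2(d+1)\big)\le9\ell h.$$

The sum of the children's runs starts from $x_0|_S$ and is always $0$ at site $0$. It therefore satisfies the hypotheses of Lemma 4. The result for this $J$ is $Z^S$, and it passes the test.

There are $\ell+1$ depths, and each takes $O(\log n)$ rounds. A key consists of an address, an interval and a window. ∎

### A.6 Depth, Size and Space

We first bound the cost of a reduction with $q$ rounds and keys of $\kappa$ bits. Suppose that its subroutine has circuits of depth $D$ and size $\Sigma\ge1$, and an algorithm using space $D$.

A logarithmic-space operation on records has uniform circuits of polynomial size and depth $O(\log^2n)$. A look-up is a multiplexer of depth $O(\kappa+\log n)$. Hence the reduction has uniform circuits of depth and size at most

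$$q\cdot\big(D+O(\kappa+\log^2n)\big)\qquad\text{and}\qquad q\cdot2^{O(\kappa)}n^{O(1)}\Sigma. \tag{3}$$

The first expression also bounds the space. We store no records, and recompute a bit of an earlier round whenever it is needed. The recursion stack has one frame for each round. A frame holds a constant number of keys, logarithmic work space, and the work space of one subroutine call.

*Proof of Theorem 1.* Choose $c$ so that $B\ge c\log^2n$ implies $B\ge(72\ell)^2$.

In an instance of NetEval, each of the at most $n$ original steps changes one entry by at most $n$. Thus $\mathrm{TV}(x_t-x_0)\le2n^2$ for all $t$. Lemma 4, applied to the constant sequence $y_t=x_0$, reduces the problem to $O(\log n)$ rounds of calls to $\mathsf{Var}(k_0)$, where $k_0=4n^2$.

As long as $k_j>B$, define

$$k_{j+1}=36\ell\lceil k_j/B\rceil\le72\ell k_j/B\le k_j/\sqrt B.$$

This sequence reaches some $k_L\le B$ with $L=O(\log n/\log B)$. By Lemmas 6 and 9, $\mathsf{Var}(k_j)$ reduces to $\mathsf{Osc}(2\lceil k_j/B\rceil)$, which reduces to $\mathsf{Var}(k_{j+1})$.

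Let $D_j$ bound the depth and space for $\mathsf{Var}(k_j)$, and let $\Sigma_j$ bound the size. Applying (3) twice and using $B\ge\log^2n$, we obtain, for an absolute constant $C$,

$$D_j\le C\log^3n\cdot(D_{j+1}+B),\qquad \Sigma_j\le2^{O(B\log n)}\,\Sigma_{j+1}.$$

The last level makes no calls, so $D_L=O(B\log^2n)$ and $\Sigma_L=2^{O(B\log n)}$. It follows that

$$D_0\le B\,(\log n)^{O(L+1)},\qquad \Sigma_0\le2^{O((L+1)B\log n)}.$$

The initial application of Lemma 4 preserves the form of these bounds. This proves the general statement.

For Item 1, take $B=2^{\lceil\sqrt{\log n\log\log n}\,\rceil}$. For Item 2, take $B=\lceil\log n\rceil^{m}$ with a constant integer $m\ge3$. The size is then quasi-polynomial, and the depth is $B\cdot n^{O(1/m)}$, which is $O(n^\varepsilon)$ when $m$ is large enough. Both choices of $B$ are admissible for all sufficiently large $n$. ∎

## B Proof of Theorem 2: Schemes, Games and Comparators

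We first convert a half-step evolution into a network with real rules, and then round that network.

**Lemma 10.** *Every half-step evolution is computed by a network with real rules, $2w+3$ sites and $(2w+1)T$ steps.*

*Proof.* Store $x(j)$ at position $2j+1$, for $0\le j\le w$. Initialize all even positions $0,2,\dots,2w+2$ to zero. To simulate time $t$, first update each position $2,4,\dots,2w$ by the rule $(a+c)/2$. Then update each position $2j+1$ by the rule

$$(a,b,c)\longmapsto\tfrac12\,g_{t,j}(2a,2b,2c).$$

Both maps are real rules. Within either phase, no two updated positions are adjacent, so their order is irrelevant. If $x$ is the old state of the scheme, the new value at position $2j+1$ is

$$\tfrac12\,g_{t,j}\big(x(j-1)+x(j),\ 2x(j),\ x(j+1)+x(j)\big)
=\tfrac12\Big(x(j)+g_{t,j}\big(x(j-1),x(j),x(j+1)\big)\Big).$$

For $j=0$ and $j=w$, the missing argument is ignored. ∎

*Proof of Theorem 2, Item 1.* Let $z$ be the run of the network from Lemma 10, and let $T'$ be its number of steps. Each of its rules $g$ satisfies $|g(0,0,0)|\le A$. Put $Q=(T'+1)/\eta$, and replace $g$ by

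$$G(a,b,c)=\big\lfloor Q\,g(a/Q,b/Q,c/Q)\big\rfloor.$$

This is an integer rule, since the floor function is monotone and commutes with integer shifts. Let $X$ be the integer run from $X_0=\lfloor Qz_0\rfloor$.

The initial error $\|X_0/Q-z_0\|_\infty$ is at most $1/Q$. By Lemma 1, each step increases the error by at most $1/Q$. Hence $\|X_t/Q-z_t\|_\infty\le\eta$ for all $t$.

Since $|G(0,0,0)|\le QA$, Lemma 1 also gives $\|X_t\|_\infty\le QA(T'+1)$. Truncating all rules at radius $R=2QA(T'+1)$ therefore leaves $X$ unchanged. The table entries have absolute value at most $R+QA$. Each can be found in logarithmic space by testing all integers in this range. We obtain an instance of NetEval of polynomial size, and Theorem 1 applies. ∎

*Proof of Item 2.* Put $x_0(j)=u_0(1)+\dots+u_0(j)$, and define

$$g_{t,j}(a,b,c)=b-2f_{t,j}(b-a,\,c-b).$$

This map commutes with adding a constant. It is nondecreasing in $a$ and $c$ by the monotonicity of the flux, and in $b$ by (1).

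Suppose that $x_{t-1}$ has increments $u_{t-1}$. The half step gives

$$x_t(j)=x_{t-1}(j)-f_{t,j}\big(u_{t-1}(j),u_{t-1}(j+1)\big).$$

Subtracting consecutive entries shows that $x_t$ has increments $u_t$. Item 1 with accuracy $\eta/2$ thus gives every $u_t(j)$ within $\eta$. ∎

*Proof of Item 3.* Define

$$g_{t,j}(a,b,c)=\min_\alpha\max_\beta\big[2r+2p^-a+(1-2p^--2p^+)\,b+2p^+c\big].$$

The coefficients of $a,b,c$ are nonnegative and sum to one, so this is a real rule. It can be compared with a rational in logarithmic space. Its half-step evolution is the stated Bellman recursion, and Item 1 applies. ∎

*Proof of Item 4.* Let $x(j)$ be the number of ones on wires $1,\dots,j$. A comparator on wires $j,j+1$ changes only $x(j)$. If it sends the larger bit to wire $j$, it applies the rule $\min(a+1,c)$. Otherwise it applies $\max(a,c-1)$. Neighboring entries always differ by at most one, so these rules may be truncated at radius one. Theorem 1 applies. ∎

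**Remark.** Consider $\partial_tu+\partial_x\Phi(u)=0$ with a fixed $\Lambda$-Lipschitz flux $\Phi$, convex or not. For the mesh ratio $\nu=\Delta t/\Delta x=1/(4\Lambda)$, the numerical flux

$$f(p,q)=\tfrac{\nu}{2}\big(\Phi(p)+\Phi(q)+\Lambda(p-q)\big)$$

satisfies the monotonicity conditions of Item 2 and (1). For integrable initial data of bounded variation, a consistent monotone scheme with fixed mesh ratio, started from cell averages, has $L^1$ error $O(\sqrt{\Delta x})$ at time one [Kuz76]. Suppose that the flux and the compactly supported initial data are piecewise polynomial, with rational coefficients and breakpoints, and take $\Lambda$ rational. Item 2 then computes the entropy solution at time one to $L^1$ accuracy $\eta$ in space and depth $\eta^{-o(1)}$.

## C Proof of Theorem 3: Hardness

Both problems are in P by direct simulation. We give the two reductions.

*Proof of Theorem 3, Item 1.* Evaluating a Boolean circuit with fan-in-two AND and OR gates, listed in topological order, is P-complete [Gol77, GHR95]. Number its inputs and gates $1,\dots,N$, with the inputs first. Use sites $0,\dots,N+1$. Store each input at its own site, and zeros elsewhere.

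In one full step, two adjacent sites can exchange values: each copies the other, while all remaining sites copy themselves. Suppose that sites $1,\dots,q-1$ hold the correct values, and that gate $q$ has inputs $p_1,p_2<q$. We evaluate it as follows.

1. Move the value at $p_1$ to site $q$ by adjacent exchanges. Copy it to site $q+1$, and undo the exchanges.
2. Move the value at $p_2$ to site $q$. Replace the value at $q+1$ by the minimum or maximum of the values at $q$ and $q+1$, according to the type of the gate. Undo the exchanges.
3. Copy the value at $q+1$ to site $q$.

Sites $1,\dots,q$ now hold the correct values. The whole construction has $O(N^2)$ steps and can be produced in logarithmic space. ∎

*Proof of Item 2.* In list scheduling on two identical machines, jobs with positive binary lengths $p_1,\dots,p_m$ are assigned, in order, to a machine of least current load. Deciding whether the two final loads differ is P-complete [HM87]; see also [GHR95]. Job $t$ replaces the unordered pair of loads $\{a,c\}$ by $\{\min(a,c)+p_t,\ \max(a,c)\}$.

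First consider a cycle with sites $0,1,2,3$, all initially zero. In an odd phase $t$, update site $1$ by $\min(a,c)+p_t$ and site $3$ by $\max(a,c)$. In an even phase, apply these rules at sites $0$ and $2$, respectively. The two updated sites have the same pair of neighbors. By induction, they hold the two loads after job $t$.

Now take a line with $w=2m+3$. In each phase, treat every interior site $j$ as site $j\bmod4$ of the cycle. No two sites updated in a phase are adjacent, so the phase is a sequence of single-site steps. By induction on $t$, after phase $t$ every site $j$ with $t\le j\le w-t$ agrees with the cycle. At the end, sites $m,\dots,m+3$ hold a full copy of the cycle, and two known sites among them hold the final loads. The network can be produced in logarithmic space, and P is closed under complement. ∎
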